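\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\spa}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Band spectrum singularities for cubic lattices]{A Short Proof of the Existence of Band Spectrum Singularities for Cubic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Drouot and Lyman on the dispersion surfaces of periodic Schr\"odinger operators $-\Delta+zV$: the reduction to a finite matrix near a multiple eigenvalue, and the generic existence of quadratic, three-fold Weyl and basin points for the three cubic lattices. The reduction follows from one inequality between quadratic forms. The multiplicities are read off from the adjacency spectra of the cube, the tetrahedron, the octahedron and the square. Symmetry then determines the shape of each singularity, with no need to compute the matrix.
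\end{abstract}

\maketitle

\section{Introduction}

An electron in a crystal is modeled by a Schr\"odinger operator
\[
H_z=-\Delta+zV,\qquad z\in\R,
\]
where $V\in C^\infty(\R^n,\R)$ is periodic with respect to a lattice $\Lambda$. Floquet--Bloch theory decomposes $H_z$ into its actions on the spaces
\[
L^2_k=\big\{u\in L^2_{\mathrm{loc}}(\R^n):\ u(x+v)=e^{ik\cdot v}u(x)\text{ for all } v\in\Lambda\big\},\qquad k\in\R^n.
\]
On each of them, $H_z$ is self-adjoint and bounded below, with compact resolvent and with domain $H^2_k=L^2_k\cap H^2_{\mathrm{loc}}$. The graphs of its eigenvalues, as functions of $k$, are the \emph{dispersion surfaces}, and their union is the \emph{band spectrum}. Where several surfaces meet, wavepackets can behave in unusual ways. The best known example is the Dirac dynamics of graphene \cite{FW14}.

Fefferman and Weinstein \cite{FW12} proved that honeycomb potentials generically produce conical intersections. In dimension three, Guo, Zhang and Zhu \cite{GZZ} found three-fold Weyl points for weak potentials on the body-centered cubic lattice. Drouot and Lyman \cite{DL} then built a general framework, with which they treated the three cubic lattices for all $z$ outside a discrete set. The purpose of this paper is to prove their two main theorems by a shorter route.

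\subsection{Main results}
The first result is \cite[Theorem 1]{DL}, in a slightly sharper form. Eigenvalues are counted with multiplicity, and a subset of $\R$ is \emph{discrete} if it has finitely many points in each bounded interval. Given a finite-dimensional space $\cE(z)\subset H^2_K$ with orthogonal projector $\pi(z)$, we set
\begin{equation}\label{eq:M}
M(z,\kappa)=-\pi(z)(2i\kappa\cdot\nabla)\pi(z):\ \cE(z)\to\cE(z),\qquad \kappa\in\R^n.
\end{equation}
This operator is self-adjoint and linear in $\kappa$.

\begin{theorem}\label{thm:1}
Fix $K\in\R^n$.
\begin{enumerate}
\item[(a)] Let $z\in\R$ and let $E$ be an $L^2_K$-eigenvalue of $H_z$, with eigenspace $\cE(z)$ of dimension $m$. Let $\lambda_1(\kappa)\le\dots\le\lambda_m(\kappa)$ be the eigenvalues of $M(z,\kappa)$. There are $\varepsilon,\delta,C>0$ such that, for $\|\kappa\|<\varepsilon$, the operator $H_z$ on $L^2_{K+\kappa}$ has exactly $m$ eigenvalues $E_1(\kappa)\le\dots\le E_m(\kappa)$ in $(E-\delta,E+\delta)$, and
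\begin{equation}\label{eq:exp}
|E_j(\kappa)-E-\lambda_j(\kappa)|\le C\|\kappa\|^2,\qquad j=1,\dots,m.
\end{equation}
These eigenvalues are the roots $\mu$ of
\begin{equation}\label{eq:det}
\det\big((E-\mu)+M(z,\kappa)+R(\kappa)\big)=0,
\end{equation}
for an operator $R(\kappa)$ on $\cE(z)$ with $\|R(\kappa)\|\le C\|\kappa\|^2$.
\item[(b)] Let $\mu(z)$ be an $L^2_K$-eigenvalue of $H_z$ that depends analytically on $z$ in an open interval. Outside a discrete set, its eigenprojector coincides with an analytic family $\pi(z)$ of orthogonal projectors of constant rank. The characteristic polynomial of the corresponding operator $M(z,\kappa)$ is analytic in $z$ on the whole interval.
\end{enumerate}
\end{theorem}

In \cite{DL} the remainder $R$ is also allowed to depend on $\mu$. In (b), $M$ is defined at the exceptional values of $z$ by means of the continued projector, as it is in \cite[Lemma 3.4]{DL}.

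The second result concerns the following singularities, named as in \cite{DL}.

\begin{definition}\label{def:1}
Let $n=3$. In the notation of Theorem \ref{thm:1}(a), the pair $(K,E)$ is:
\begin{itemize}
\item an $m$-fold quadratic point if $m>1$ and $E_j(\kappa)=E+\cO(\|\kappa\|^2)$ for all $j$;
\item a basin point if $m=2$ and, for some $v\in\R^3\setminus\{0\}$, the two eigenvalues are $E\pm|v\cdot\kappa|+\cO(\|\kappa\|^2)$;
\item a three-fold Weyl point if $m=3$ and, for some $\alpha\in\C\setminus\{0\}$, the three numbers $E_j(\kappa)-E$ agree up to $\cO(\|\kappa\|^2)$ with the three roots of
\begin{equation}\label{eq:weyl}
\lambda^3-4|\alpha|^2\|\kappa\|^2\lambda+16\operatorname{Im}(\alpha^3)\kappa_1\kappa_2\kappa_3 .
\end{equation}
\end{itemize}
\end{definition}

We call a potential \emph{invariant} if it is smooth, real, $\Lambda$-periodic and invariant under the point group $G=\{g\in O(n):g\Lambda=\Lambda\}$. For a cubic lattice we take coordinates along the cubic axes, so that $G$ is the octahedral group of signed permutation matrices. The next statement is \cite[Theorem 2]{DL}.

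\begin{theorem}\label{thm:2}
Let $\Lambda\subset\R^3$ be a cubic lattice. In the space of invariant potentials there is a finite union of hyperplanes with the following property. For each $V$ outside this union, and for all $z\in\R$ outside a discrete set, the band spectrum of $H_z$ contains:
\begin{enumerate}
\item[(i)] two three-fold quadratic points, if $\Lambda$ is simple cubic;
\item[(ii)] a three-fold Weyl point, a two-fold quadratic point and a three-fold quadratic point, if $\Lambda$ is body-centered cubic;
\item[(iii)] a basin point, if $\Lambda$ is face-centered cubic.
\end{enumerate}
\end{theorem}

\subsection{Proofs}
We import two textbook results, the min--max principle and Rellich's theorem on analytic eigenvalues. The latter is also the starting point of \cite{DL}. The argument has four steps.
\begin{itemize}
\item[\textbf{1.}] Rellich's eigenvalue branches move with speed at most $\|V\|_\infty$. Hence only finitely many of them meet a given one on a bounded interval, which yields Theorem \ref{thm:1}(b).
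\item[\textbf{2.}] The operator at quasi-momentum $K+\kappa$ lies between two block-diagonal operators. Min--max then yields Theorem \ref{thm:1}(a).
\item[\textbf{3.}] The plane waves of energy $\|K\|^2$ are the vertices of a small graph. For generic $V$, each eigenspace of its adjacency matrix continues to an eigenspace of $H_z$. One argument covers all the lattices.
\item[\textbf{4.}] The operator $M(z,\kappa)$ is covariant under the symmetries of the graph, and this leaves only one possible form for its spectrum in each case.
\end{itemize}

\subsection{Relation to existing work}
The plan of perturbing from $z=0$ and continuing analytically in $z$ comes from \cite{FW12}. We follow \cite{DL} in carrying it out with Rellich's theorem, and we use the same four quasi-momenta. Lyman's thesis \cite{Ly} applies the framework of \cite{DL} to further lattices, and Guo and Zworski \cite{GZ} use it for a model of band inversion. Lyman and Weinstein \cite{LW} rederive the three-fold quadratic point of the body-centered lattice and split it into Weyl points with a magnetic field. They also relate the roots of equations like \eqref{eq:det} to the eigenvalues of $M$, after a Schur complement reduction.

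In \cite{DL}, the reduction to $M$ uses Schur complements, Neumann series and contour integrals. Each quasi-momentum is then treated separately. One diagonalizes an abelian group of symmetries, computes the first-order shifts to bound the multiplicities from above, finds further symmetries to bound them from below, and computes the entries of $M$. Steps 1--4 replace all of this.

The individual ideas have precedents. Classifying Bloch eigenvalues by the full symmetry group of the quasi-momentum goes back to Bouckaert, Smoluchowski and Wigner \cite{BSW}. Berkolaiko and Comech \cite{BC} simplified the honeycomb case by deducing the shape of the cone from its invariance, and Step 4 is their idea in dimension three. The irreducibility of the eigenspaces of a distance-transitive graph, which underlies Step 3, is classical \cite{BCN,Wi}; we include the short proof. Step 2 is an operator version of the quadratic perturbation bounds for block matrices \cite{Ma,Na}. To our knowledge, the use of these graphs to obtain the generic multiplicities, and the resulting proof of Theorem \ref{thm:2}, are new.

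\section{Spectra of analytic families}\label{sec:2}

\subsection{Rellich's theorem}
We need the following special case of \cite[Theorem VII.3.9]{Ka}.

\begin{theorem}[Rellich]\label{thm:rellich}
Let $S$ be a self-adjoint operator with compact resolvent on a Hilbert space $\mathcal H$, and let $B$ be bounded and self-adjoint. There are real-analytic maps $\mu_j:\R\to\R$ and $\phi_j:\R\to\mathcal H$ such that, for every $z\in\R$, the vectors $\phi_j(z)$ form an orthonormal basis of $\mathcal H$ and $(S+zB)\phi_j(z)=\mu_j(z)\phi_j(z)$.
\end{theorem}

We apply it to $H_z$ on $L^2_K$, with the inner product $\langle u,w\rangle$ given by the mean of $\bar uw$ over a period cell. We call the functions $\mu_j$ \emph{branches}. The identity $\phi_j=(1-\Delta)^{-1}(1+\mu_j-zV)\phi_j$ shows that $\phi_j$ is analytic with values in $H^2_K$. We may therefore differentiate the eigenvalue equation in $z$:
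\begin{equation}\label{eq:diff}
(H_z-\mu_j)\phi_j'+(V-\mu_j')\phi_j=0.
\end{equation}

\subsection{The eigenspace of a branch}
Given a branch $\mu$, we define
\[
J=\{j:\mu_j\equiv\mu\},\qquad \cE(z)=\spa\{\phi_j(z):j\in J\},\qquad z\in\R.
\]
We write $\pi(z)$ for the orthogonal projector onto $\cE(z)$, and $M(z,\kappa)$ for the operator \eqref{eq:M}.

\begin{proposition}\label{prop:branch}
The set $J$ is finite, and $\cE(z)=\ker(H_z-\mu(z))$ for $z$ outside a discrete set. The projector $\pi(z)$, and the matrix of $M(z,\kappa)$ in the basis $(\phi_j(z))_{j\in J}$, are analytic in $z\in\R$.
\end{proposition}

\begin{proof}
Pairing \eqref{eq:diff} with $\phi_j$ gives $\mu_j'=\langle\phi_j,V\phi_j\rangle$, so $|\mu_j'|\le\|V\|_\infty$. If $\mu_j$ meets $\mu$ somewhere in $[-Z,Z]$, it follows that $\mu_j(0)\le\mu(0)+2Z\|V\|_\infty$. Since $\mu_j(0)\to\infty$, this holds for finitely many $j$ only. In particular $J$ is finite. For $j\notin J$, the analytic function $\mu_j-\mu$ has finitely many zeros in $[-Z,Z]$. Thus $\cE(z)$ is the whole eigenspace for all but finitely many $z\in[-Z,Z]$. The last assertion holds because the $\phi_j$ are analytic in $H^2_K$.
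\end{proof}

\section{Dispersion surfaces in arbitrary dimension}\label{sec:3}

\subsection{Invariant potentials}
Let $\Lambda^*=\{p:p\cdot\Lambda\subset2\pi\Z\}$. The plane waves $\psi_q(x)=e^{iq\cdot x}$, $q\in K+\Lambda^*$, form an orthonormal basis of $L^2_K$. Set
\[
[K]=\{q\in K+\Lambda^*:\|q\|=\|K\|\},\qquad G_K=\{g\in G:g[K]=[K]\}.
\]
An element $g\in G_K$ acts unitarily on $L^2_K$ by $g_*u(x)=u(g^\top x)$, that is, $g_*\psi_q=\psi_{gq}$. It commutes with $H_z$ when $V$ is invariant, and
\begin{equation}\label{eq:grad}
g_*(\kappa\cdot\nabla)g_*^{-1}=(g\kappa)\cdot\nabla .
\end{equation}

\subsection{The graph of a quasi-momentum}
The $\psi_q$ with $q\in[K]$ span $\cE_0=\ker(H_0-\|K\|^2)$. We identify a function $f$ on $[K]$ with $\sum_q f(q)\psi_q\in\cE_0$. Then
\begin{equation}\label{eq:dictionary}
(g_*f)(q)=f(g^\top q),\qquad (-2i\kappa\cdot\nabla f)(q)=2(\kappa\cdot q)f(q).
\end{equation}
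Suppose that $[K]$ has at least two points, and let $\rho$ be the least distance between two of them. We make $[K]$ into a graph by joining the points at distance $\rho$. Its adjacency matrix $A$ is a self-adjoint operator on $\cE_0$.

\begin{assumption}\label{ass:1}
The group $G_K$ acts transitively on the ordered pairs of points of $[K]$ at any given distance. The number of distinct eigenvalues of $A$ equals the number of distances, zero included, that occur in $[K]$.
\end{assumption}

\subsection{Strategy}
Two lemmas reduce Theorem \ref{thm:2} to an inspection of these graphs. The first carries information from $z=0$ to other values of $z$.

\begin{lemma}\label{lem:sym}
Let $V$ be invariant, let $\mu$ be a branch, and let $g\in G_K$.
\begin{enumerate}
\item For all $z$, $g_*$ commutes with $\pi(z)$, and $g_*M(z,\kappa)g_*^{-1}=M(z,g\kappa)$.
\item If $g^2=I$ and $g_*$ is a scalar on $\cE(0)$, then $M(z,g\kappa)=M(z,\kappa)$ for all $z$ and $\kappa$.
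\item If $M(0,\cdot)\neq0$, then $M(z,\cdot)\neq0$ for $z$ outside a discrete set.
\end{enumerate}
\end{lemma}

The second identifies the spaces $\cE(0)$.

\begin{lemma}\label{lem:graph}
Suppose that Assumption \ref{ass:1} holds. For every invariant $V$ outside a finite union of hyperplanes, each eigenspace of $A$ is the space $\cE(0)$ of some branch.
\end{lemma}

\subsection{Proofs of Theorem \ref{thm:1} and Lemmas \ref{lem:sym}--\ref{lem:graph}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(a) Write $\cE=\cE(z)$ and $M=M(z,\kappa)$. Conjugation by $e^{i\kappa\cdot x}$ turns $H_z-E-\|\kappa\|^2$ on $L^2_{K+\kappa}$ into
\[
L=H_z-E-2i\kappa\cdot\nabla\quad\text{on }L^2_K.
\]
Let $T$ be the restriction of $H_z-E$ to $\cE^\perp$. Let $N$ be the number of its negative eigenvalues, and choose $\delta>0$ so that $|T|\ge4\delta$.

Decompose $u\in H^2_K$ as $u=v+w$ with $v\in\cE$ and $w\in\cE^\perp$, and put $t=\langle w,|T|w\rangle^{1/2}$. Since $4\delta\|w\|^2\le t^2$ and $\|\nabla w\|^2=\langle w,Tw\rangle+\langle w,(E-zV)w\rangle$, both $\|w\|$ and $\|\nabla w\|$ are at most $ct$, with $c$ independent of $u$. For $\|\kappa\|\le1/(8c^2)$ we obtain
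\begin{align*}
\big|\langle u,Lu\rangle-\langle v,Mv\rangle-\langle w,Tw\rangle\big|
&=\big|2\operatorname{Re}\langle v,2i\kappa\cdot\nabla w\rangle+\langle w,2i\kappa\cdot\nabla w\rangle\big|\\
&\le4c\|\kappa\|\,\|v\|\,t+2c^2\|\kappa\|\,t^2\\
&\le C_0\|\kappa\|^2\|v\|^2+\tfrac12t^2,
\end{align*}
where $C_0=16c^2$. In other words, as quadratic forms on $H^2_K$,
\begin{equation}\label{eq:sandwich}
L_-\le L\le L_+,\qquad L_\pm=\big(M\pm C_0\|\kappa\|^2\big)\oplus\big(T\pm\tfrac12|T|\big).
\end{equation}
All three operators are self-adjoint on $H^2_K$ and bounded below, with compact resolvent. By the min--max principle \cite[Theorem XIII.1]{RS}, their eigenvalues, listed in increasing order, satisfy the same inequalities.

The second block of $L_\pm$ has $N$ eigenvalues in $(-\infty,-2\delta]$ and all its other eigenvalues in $[2\delta,\infty)$. Set $C=C_0+1$, and take $\kappa$ so small that $\|M\|+C\|\kappa\|^2<\delta$. Then, for $1\le j\le m$, the $(N+j)$-th eigenvalue of $L_\pm$ is $\lambda_j(\kappa)\pm C_0\|\kappa\|^2$. Hence the $(N+j)$-th eigenvalue of $L$ is within $C_0\|\kappa\|^2$ of $\lambda_j(\kappa)$, and the remaining eigenvalues of $L$ have modulus at least $2\delta$. Adding back $E+\|\kappa\|^2$ gives the eigenvalue count and \eqref{eq:exp}.

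Finally, in an orthonormal eigenbasis of $M$, let $R(\kappa)$ be diagonal with entries $E_j(\kappa)-E-\lambda_j(\kappa)$. Then $\|R(\kappa)\|\le C\|\kappa\|^2$, and the determinant in \eqref{eq:det} is $\prod_j(E_j(\kappa)-\mu)$.

(b) The sets $\{z:\mu(z)=\mu_j(z)\}$ cover the interval, so one of them is uncountable. By analyticity, $\mu$ is the restriction of a branch, and Proposition \ref{prop:branch} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sym}]
(1) Outside a discrete set, $\pi(z)$ is an eigenprojector of $H_z$, so it commutes with $g_*$. By continuity it does so for all $z$. The identity then follows from \eqref{eq:grad}.

(2) On $\cE(z)$ the operator $g_*$ is an involution, so its trace is an integer. This trace is continuous in $z$ and equals $\pm|J|$ at $z=0$. Hence it always equals $\pm|J|$, which means that $g_*=\pm1$ on $\cE(z)$. Now apply (1).

(3) For some $\kappa$, an entry of the analytic matrix in Proposition \ref{prop:branch} is nonzero at $z=0$. The zeros of that entry form a discrete set.
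\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
Let $\cA$ be the algebra of operators on $\cE_0$ that commute with $g_*$ for all $g\in G_K$. By Assumption \ref{ass:1}, the $(q,q')$ entry of such an operator depends only on $\|q-q'\|$, so $\dim\cA$ is at most the number of distinct eigenvalues $\theta$ of $A$. The eigenprojectors $P_\theta$ of $A$ lie in $\cA$ and are linearly independent. They are therefore a basis of $\cA$.

Let $P$ be the orthogonal projector onto $\cE_0$. For invariant $V$ we have $PVP\in\cA$, so
\[
PVP=\sum_\theta\ell_\theta(V)P_\theta
\]
for some real linear forms $\ell_\theta$. These forms are distinct. Indeed, the invariant potential
\[
V_0(x)=\sum_{p\in\Lambda^*,\ \|p\|=\rho}e^{ip\cdot x}
\]
satisfies $PV_0P=A$, so that $\ell_\theta(V_0)=\theta$. Take $V$ outside the hyperplanes $\{\ell_\theta=\ell_{\theta'}\}$, $\theta\ne\theta'$. Then the range $F_\theta$ of $P_\theta$ is the whole eigenspace of $PVP$ in $\cE_0$ for the eigenvalue $\ell_\theta(V)$.

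The vectors $\phi_j(0)$ with $\mu_j(0)=\|K\|^2$ form a basis of $\cE_0$. Applying $P$ to \eqref{eq:diff} at $z=0$ shows that they satisfy $PVP\phi_j(0)=\mu_j'(0)\phi_j(0)$. So for each $\theta$ there is a branch $\mu$ with $\mu(0)=\|K\|^2$ and $\mu'(0)=\ell_\theta(V)$, and for this branch $\{0\}\ne\cE(0)\subset F_\theta$. By Lemma \ref{lem:sym}(1), $\pi(0)$ belongs to $\cA$, so it is a combination of the $P_{\theta'}$. Being a nonzero projector with range in $F_\theta$, it equals $P_\theta$.
\end{proof}

\section{The cubic lattices}\label{sec:4}

\subsection{Geometry}
A dilation of $\R^3$ only rescales $z$, the energies and the quasi-momenta, and it preserves the three notions in Definition \ref{def:1}. We may thus assume that $\Lambda^*$ consists of the vectors $2p$, $p\in\Z^3$, where:
\begin{itemize}
\item $p$ is arbitrary, for the simple cubic lattice;
\item $p_1+p_2+p_3$ is even, for the body-centered cubic lattice;
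\item $p_1\equiv p_2\equiv p_3\pmod 2$, for the face-centered cubic lattice.
\end{itemize}
We use the following quasi-momenta; $e_1,e_2,e_3$ is the standard basis.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|l|}
\hline
Lattice & $K$ & $[K]$ & $\|q-q'\|^2$ & Graph\\
\hline
simple & $(1,1,1)$ & $\{\pm1\}^3$ & $0,4,8,12$ & cube\\
body-centered & $(1,1,1)$ & $\{q\in\{\pm1\}^3:q_1q_2q_3=1\}$ & $0,8$ & tetrahedron\\
body-centered & $(0,0,2)$ & $\{\pm2e_1,\pm2e_2,\pm2e_3\}$ & $0,8,16$ & octahedron\\
face-centered & $(0,2,1)$ & $\{(0,\pm2,1),(\pm2,0,-1)\}$ & $0,12,16$ & square\\
\hline
\end{tabular}
\end{center}

For the cube and the octahedron, $G_K=G$. For the tetrahedron, $G_K$ contains the permutations of the coordinates and the changes of two signs. For the square (a $4$-cycle, not planar in $\R^3$), it contains
\[
s(x)=(x_2,-x_1,-x_3),
\]
which permutes the four points cyclically. So $G_K$ is always transitive on $[K]$. Moreover, the stabilizer of $K$ is transitive on the points at any given distance from $K$. To see this, permute the coordinates for the cube and the tetrahedron, use signed permutations of $x_1,x_2$ for the octahedron, and change the sign of $x_1$ for the square.

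The next table lists each eigenvalue of $A$, followed by a basis of its eigenspace written as functions of $q\in[K]$. Each entry is checked by summing over the neighbors of $q$, and the dimensions in each row add up to the number of vertices.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|l|}
\hline
cube & $3:\ 1$ & $1:\ q_1,q_2,q_3$ & $-1:\ q_1q_2,\,q_2q_3,\,q_1q_3$ & $-3:\ q_1q_2q_3$\\
tetrahedron & $3:\ 1$ & $-1:\ q_1,q_2,q_3$ & & \\
octahedron & $4:\ 1$ & $0:\ q_1,q_2,q_3$ & $-2:\ q_1^2-q_2^2,\ q_2^2-q_3^2$ & \\
square & $2:\ 1$ & $0:\ q_1,q_2$ & $-2:\ q_3$ & \\
\hline
\end{tabular}
\end{center}

The four graphs have $4,2,3,3$ distinct eigenvalues, and as many distances. Assumption \ref{ass:1} therefore holds in each case.

\subsection{Outline of the proof of Theorem \ref{thm:2}}
Fix $V$ outside the hyperplanes given by Lemma \ref{lem:graph}. The second table contains six eigenspaces $F$ of dimension greater than one, and each is the space $\cE(0)$ of a branch $\mu$. By Proposition \ref{prop:branch}, for $z$ outside a discrete set, each $\mu(z)$ is an $L^2_K$-eigenvalue of multiplicity exactly $\dim F$, with eigenspace $\cE(z)$. For such $z$, different spaces $F$ at the same $K$ give different energies, since their spaces $\cE(z)$ are orthogonal. By \eqref{eq:exp}, it only remains to find the spectrum of $M(z,\kappa)$.

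\subsection{The cube and the octahedron: quadratic points}
Here $-I\in G_K$, and each of the four spaces $F$ consists entirely of even functions or entirely of odd functions of $q$. Lemma \ref{lem:sym}(2) gives $M(z,-\kappa)=M(z,\kappa)$. Since $M$ is linear in $\kappa$, it vanishes. The cube thus gives two three-fold quadratic points, and the octahedron gives a three-fold and a two-fold one. This proves (i) and the quadratic part of (ii).

\subsection{The tetrahedron: a three-fold Weyl point}
Here $F=\spa(q_1,q_2,q_3)$. By \eqref{eq:dictionary},
\[
\langle q_1,M(0,e_3)q_2\rangle=2\sum_{q\in[K]}q_1q_2q_3=8.
\]
By Lemma \ref{lem:sym}(3), we may assume that $M(z,\cdot)\neq0$ after discarding a discrete set of $z$.

The polynomial $\det(\lambda-M(z,\kappa))$ is real and homogeneous of degree three in $(\lambda,\kappa)$. By Lemma \ref{lem:sym}(1), it is invariant under $G_K$ acting on $\kappa$. Invariance under the changes of two signs forces the exponents of $\kappa_1,\kappa_2,\kappa_3$ in each monomial to have the same parity. Invariance under permutations then leaves only
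\[
\det(\lambda-M(z,\kappa))=\lambda^3-a\|\kappa\|^2\lambda+b\,\kappa_1\kappa_2\kappa_3,\qquad a,b\in\R.
\]
The roots are real and their squares sum to $2a\|\kappa\|^2$, so $a>0$. At $\kappa=(1,1,1)$ the discriminant $27(4a^3-b^2)$ is nonnegative, so $|b|\le2a^{3/2}$. We can therefore choose $\alpha\in\C$ with $|\alpha|=\sqrt a/2$ and $16\operatorname{Im}(\alpha^3)=b$. This gives \eqref{eq:weyl} and completes the proof of (ii).

\begin{remark}
The following is not needed for Theorem \ref{thm:2}, but it explains why we proved \eqref{eq:exp} without assuming that the $\lambda_j$ are simple, as \cite[Lemma 3.3(2)]{DL} does. For $\kappa=(1,1,1)$, the operator $M(z,\kappa)$ commutes with all permutations of the coordinates. If its spectrum were simple, these would commute with each other on $\cE(z)$, and a $3$-cycle would act trivially. But the trace of a $3$-cycle on $\cE(z)$ is continuous with finitely many possible values, and it is $0$ at $z=0$. So two roots coincide along this diagonal. Hence $b^2=4a^3$, and $\alpha$ can be taken purely imaginary.
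\end{remark}

\subsection{The square: a basin point}
Here $F=\spa(q_1,q_2)$, on which the involution $s^2=\operatorname{diag}(-1,-1,1)$ acts as $-1$. By Lemma \ref{lem:sym}(2) and linearity,
\[
M(z,\kappa)=\tfrac12\big(M(z,\kappa)+M(z,s^2\kappa)\big)=\kappa_3M(z,e_3).
\]
Since $se_3=-e_3$, Lemma \ref{lem:sym}(1) shows that $M(z,e_3)$ is conjugate to its negative. Its eigenvalues are therefore $\pm\beta(z)$ for some $\beta(z)\ge0$. By \eqref{eq:dictionary},
\[
\langle q_1,M(0,e_3)q_1\rangle=2\sum_{q\in[K]}q_1^2q_3=-16,
\]
so Lemma \ref{lem:sym}(3) gives $\beta(z)\neq0$ outside a discrete set. The eigenvalues of $M(z,\kappa)$ are then $\pm|v\cdot\kappa|$ with $v=\beta(z)e_3\ne0$. This proves (iii), and with it Theorem \ref{thm:2}. \qed

\end{document}
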